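\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\fK{{\mathfrak K}}
\def\fO{{\mathfrak O}}
\def\fQ{{\mathfrak Q}}
\def\fS{{\mathfrak S}}
\def\fsl{\mathfrak{sl}}
\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\GL{\mathsf{GL}}
\def\SL{\mathsf{SL}}
\def\SO{\mathsf{SO}}
\def\PGL{\mathsf{PGL}}
\def\Gr{\mathrm{Gr}}
\def\Hom{\mathrm{Hom}}

\begin{document}

\title{Rationality of invariants of double binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
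We prove that every complex representation of $\SL_2\times\SL_2$ has a rational field of invariants, and that moduli spaces of curves on a smooth quadric surface are rational in all bidegrees.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $G$ be a linear algebraic group over $\bC$, acting on an irreducible variety $X$. We write $X/G$ for any variety with function field $\bC(X)^G$, and $\sim$ for birational equivalence. The {\em rationality problem} for $G$ asks whether $V/G$ is rational for every finite-dimensional representation $V$.

For $G=\SL_2$ the answer is yes, by work of Katsylo and Bogomolov \cite{K83}, \cite{K84}, \cite{Kred}, \cite{BK}, \cite{B}. To our knowledge, the problem has not been solved affirmatively for any other semisimple group. In this paper, we solve it for
$$
G=\SL_2\times\SL_2 .
$$

Let $V_a$ be the space of binary forms of degree $a$. The irreducible representations of $G$ are the spaces $V_{a,b}=V_a\otimes V_b$ of {\em double binary forms}. They parametrize curves of bidegree $(a,b)$ on $\bP^1\times\bP^1$, with moduli space
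$$
\cM_{a,b}=\bP(V_{a,b})/G\quad (a\neq b),\qquad
\cM_{a,a}=\bP(V_{a,a})/(G\rtimes C_2),
$$
where $C_2$ swaps the rulings. For $1\le a\le b$, rationality of $\cM_{a,b}$ has been known in the following cases:
\begin{itemize}
\item $a=1$, which reduces to binary forms, and $(a,b)=(2,2)$, where $\cM_{a,b}$ is a surface.
\item $a=3$, by Shepherd-Barron \cite{SB-trig} and Ma \cite{Ma-trig}. These are moduli spaces of trigonal curves.
\item $a\neq b$ and $ab$ even, by Ma \cite{Ma}, via the double bundle method.
\end{itemize}
Two infinite families remain: odd bidegrees with $a\ge5$, and $a=b\ge 4$.

Our method is as follows. A quadratic covariant replaces $V_{a,b}$ by an intersection of three or six quadrics, with an action of a smaller group. We fiber this intersection over a projective space on which the action is generically free. The generic fiber of the quotient is a twisted intersection of quadrics over a nonclosed field, and we parametrize it by projecting from a linear subspace defined over that field. Such a subspace exists in odd bidegree because each quadric turns out to be a tensor product of two {\em alternating} forms. Reduction to octahedral symmetry by covariants goes back to Katsylo and Bogomolov, and projection of the fibers of a covariant from a linear subspace to Shepherd-Barron \cite{SB-plane}. For twisting, see \cite{DR}.

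We obtain the following:
\begin{itemize}
\item $\bP(V_{a,b})/G$ is rational for all odd $a,b\ge3$, by Theorem~\ref{thm:odd}.
\item $\cM_{a,b}$ is rational for all $a,b\ge1$, by Theorem~\ref{thm:moduli}.
\item $V/G$ is rational for every representation $V$ of $G$, by Theorem~\ref{thm:all}.
\end{itemize}
The last two statements incorporate the earlier results quoted in Theorem~\ref{thm:known}.

\section{Tools from invariant theory}
\label{sect:tools}

We will use the following results.

\begin{theo}
\label{thm:known}
The following varieties are rational:
\begin{enumerate}
\item $\bP(V_d)/\SL_2$ for every $d$, and $U/\SL_2$ for every representation $U$ of $\SL_2$, by \cite{K83}, \cite{K84}, \cite{Kred}, \cite{BK}, \cite{B};
\item $\cM_{a,b}$ for $a\neq b$ and $ab$ even, by \cite{Ma};
\item $\cM_{3,3}$, which is birational to the moduli space of curves of genus four, by \cite{SB-trig}.
\end{enumerate}
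\end{theo}

Let a linear algebraic group $\Gamma$ act on an irreducible variety $X$. By a {\em $\Gamma$-bundle} we mean a $\Gamma$-linearized vector bundle on an invariant dense open subset of $X$. Isomorphisms of bundles need only be defined on such a subset. If the action is generically free, the {\em no-name lemma} says that every $\Gamma$-bundle $\cE$ is trivial. Thus, for $\cE$ of rank $n$,
$$
\cE/\Gamma\sim X/\Gamma\times\bA^n,\qquad \bP(\cE)/\Gamma\sim X/\Gamma\times\bP^{n-1}.
$$

An irreducible subvariety $Y\subset X$, preserved by a subgroup $H\subset\Gamma$, is a {\em slice with group $H$} if $\Gamma\cdot Y$ is dense and there is a dense open $Y^\circ\subset Y$ such that $gY^\circ\cap Y^\circ\ne\emptyset$ implies $g\in H$. In this case, $X$ is equivariantly birational to $\Gamma\times_HY$. Hence $X/\Gamma\sim Y/H$, and restriction identifies $\Gamma$-bundles on $X$ with $H$-bundles on $Y$. For both constructions, see \cite{Dol}.

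\begin{prop}
\label{prop:compare}
Let $A\subset\Gamma$ be a reductive normal subgroup acting trivially on $X$, such that $\Gamma/A$ acts generically freely. Two $\Gamma$-bundles $\cE,\cE'$ whose fibers are isomorphic as $A$-modules are isomorphic.
\end{prop}

\begin{proof}
The $\Gamma/A$-bundle $\Hom_A(\cE,\cE')$ is trivial, by the no-name lemma. A general invariant section of it is an isomorphism.
\end{proof}

The next statement is our main tool. We identify a quadratic form with the associated symmetric bilinear form.

\begin{prop}
\label{prop:project}
Let $V=B\oplus V'$ be a vector space and $\cQ$ an $r$-dimensional space of quadratic forms on $V$ with irreducible zero locus $Y$. Let $H\subset\PGL(V)$ be an algebraic subgroup preserving $\bP(B)$, $\bP(V')$ and $\bP(\cQ)$, and acting generically freely on $\bP(B)$. Suppose that there are a representation $R$ of $H$ and an equivariant rational map
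$$
R\dashrightarrow\Gr(\ell,V'),\qquad p\mapsto L_p,
$$
such that
\begin{enumerate}
\item all forms in $\cQ$ vanish on each $L_p$;
\item for some $p$ and some $v\in V$, the map
$$
L_p\to\cQ^*,\qquad l\mapsto\big(q\mapsto q(v,l)\big),
$$
is surjective.
\end{enumerate}
Then
$$
\bP(Y)/H\sim\bP(B)/H\times\bA^{\dim(V')-r}.
$$
\end{prop}

\begin{proof}
Put $K=\bC(\bP(B))^H$. Consider the pairs $([u],p)\in\bP(B)\times R$ such that the map in (2) is surjective for some $v\in u+V'$. They form a nonempty invariant open subset. The generic fiber of
$$
(\bP(B)\times R)/H\dashrightarrow\bP(B)/H
$$
is the twist of $R$ by the generic $H$-torsor. It is a vector space over $K$, so it has a $K$-point in this open subset. Equivalently, there is an equivariant rational map $p\colon\bP(B)\dashrightarrow R$ whose graph meets the subset.

Projection from $\bP(V')$ identifies $\bP(V)$ birationally with the $H$-bundle $\cV=\Hom(\cO(-1),V')$ on $\bP(B)$. The spaces $L_{p([u])}$ define an $H$-subbundle $\cL\subset\cV$. Passing to quotients, we obtain $K$-vector spaces $\cL_K\subset\cV_K$ and an irreducible subvariety $Y_K\subset\cV_K$, the generic fiber of $\bP(Y)/H$ over $\bP(B)/H$.

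By (1), for $q\in\cQ$ and $l\in L_p$ we have
$$
q(v+l,v+l)=q(v,v)+2q(v,l).
$$
By the choice of $p$, the generic fiber of $Y_K\to\cV_K/\cL_K$ is therefore a nonempty affine-linear space of dimension $\ell-r$. Thus $Y_K$ is $K$-rational, of dimension $\dim(V')-r$.
\end{proof}

\begin{rema}
The subspaces $L_p$ need not be $H$-invariant. This is essential for our treatment of odd bidegrees. An invariant subspace corresponds to $R=0$.
\end{rema}

\begin{prop}
\label{prop:free}
Let $b\ge3$. For $a\ge2$, the group $\PGL_2\times\PGL_2$ acts generically freely on $\bP(V_{a,b})$. For a finite subgroup $F\subset\PGL_2$, the group $F\times\PGL_2$ acts generically freely on $\bP(V_{1,b})$.
\end{prop}

\begin{proof}
A nontrivial stabilizer contains an element $g=(g_1,g_2)\neq1$ which is unipotent or of finite order. There are countably many conjugacy classes of such elements. So it suffices to show that the codimension of each eigenspace of $g$ exceeds the dimension of its class.

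The eigenspaces on $V_d$ of a noncentral element of $\SL_2$ have codimension at least $\lfloor (d+1)/2\rfloor$. Filtering the other tensor factor by an invariant flag, we find that the eigenspaces of $g$ on $V_{a,b}$ have codimension at least $2(a+1)$ if $g_2\ne1$, and at least $b+1$ if $g_1\ne1$. In $\PGL_2\times\PGL_2$, the class of $g$ has dimension at most $4$, and at most $2$ if $g_2=1$. In $F\times\PGL_2$, it has dimension at most $2$.
\end{proof}

\section{Quadratic covariants}
\label{sect:cov}

Fix a basis $J_1,J_2,J_3$ of $\fsl_2$ with
$$
[J_1,J_2]=J_3,\qquad [J_2,J_3]=J_1,\qquad [J_3,J_1]=J_2.
$$
It identifies $\PGL_2$ with $\SO_3$. The signed permutation matrices in $\SO_3$ form the group $\fS_4$, and the diagonal ones form the Klein four-group $\fK$. Their preimages in $\SL_2$ are the binary octahedral group $\fO$ and the quaternion group $\fQ$, and
$$
\fO/\fQ=\fS_4/\fK=\fS_3.
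$$
Let $\chi_i$ be the character by which $\fK$ acts on $J_i$. Throughout, $\{i,j,k\}=\{1,2,3\}$, so that $\chi_i\chi_j=\chi_k$.

Let $\cA\simeq V_4$ be the $\SL_2$-submodule of the enveloping algebra of $\fsl_2$ spanned by the elements
$$
D_k=J_iJ_j+J_jJ_i\quad\text{and}\quad J_i^2-J_j^2.
$$
Its highest weight vector is $J_+^2$, where $J_+\in\fsl_2$ is a nonzero nilpotent element.

\begin{prop}
\label{prop:kernel}
For $a\ge2$, the operators $D_1,D_2,D_3$ have zero common kernel on $V_a$.
\end{prop}

\begin{proof}
Let $u$ be in the common kernel. Then $J_1J_2u=\frac12J_3u$ and $J_3J_2u=-\frac12J_1u$, so
$$
\tfrac12J_3^2u=J_3J_1J_2u=J_1J_3J_2u+J_2^2u=-\tfrac12J_1^2u+J_2^2u.
$$
Permuting indices cyclically, we get $J_1^2u=J_2^2u=J_3^2u$. Thus $u$ lies in the common kernel of $\cA$. This is an $\SL_2$-submodule of $V_a$, and it is proper since $J_+^2\ne0$ on $V_a$.
\end{proof}

Each $V_a$ carries a nondegenerate invariant bilinear form, symmetric for even $a$ and alternating for odd $a$. We denote these forms and their tensor products by $\langle\,,\rangle$.

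Let $V=V_{a,b}$ with $a+b$ even, so that $\langle\,,\rangle$ is symmetric on $V$. A self-adjoint operator $D$ on $V$ defines the quadratic form $\langle Dv,v\rangle$. In each of the following three cases, we specify a group $\Gamma$ acting on $\bP(V)$, a subgroup $H$, a $\Gamma$-module $\cW$ of self-adjoint operators, and an $H$-submodule $\cQ\subset\cW$.
\begin{itemize}
\item[(A)] $a,b\ge3$ are odd. Here $\Gamma=\PGL_2^2$, $H=\fS_4\times\PGL_2$, and
$$
\cW=\cA\otimes1,\qquad \cQ=\mathrm{span}(D_k\otimes1).
$$
\item[(B)] $a=b\ge5$ is odd. Here $\Gamma=\PGL_2^2\rtimes C_2$, $H=\fS_4^2\rtimes C_2$, and
$$
\cW=(\cA\otimes1)\oplus(1\otimes\cA),\qquad \cQ=\mathrm{span}(D_k\otimes1,\ 1\otimes D_k).
$$
\item[(C)] $a=b\ge4$ is even. Here $\Gamma=\PGL_2^2$ and $H=\fS_4\times_{\fS_3}\fS_4$, or both groups are extended by $C_2$, and
$$
\cW=\fsl_2\otimes\fsl_2,\qquad \cQ=\mathrm{span}(J_i\otimes J_j,\ i\ne j).
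$$
\end{itemize}

\begin{prop}
\label{prop:slice}
In each case, the zero locus $Y\subset V$ of $\cQ$ is irreducible of codimension $\dim(\cQ)$, and
$$
\bP(V)/\Gamma\sim\bP(Y)/H.
$$
\end{prop}

\begin{proof}
Put $r=\dim(\cQ)$ and $w=\dim(\cW)$, and let $\rho$ be the minimal rank on $V$ of a nonzero element of $\cW$. The locus of minimal rank in $\bP(\cW)$ is closed and invariant, so it contains a highest weight vector: $J_+^2\otimes1$, $1\otimes J_+^2$, or $J_+\otimes J_+$. We find
$$
\begin{array}{c|c|c|l}
 & r & w & \quad\rho\\ \hline
\mathrm{(A)} & 3 & 5 & (a-1)(b+1)\ge8\\
\mathrm{(B)} & 6 & 10 & a^2-1\ge24\\
\mathrm{(C)} & 6 & 9 & a^2\ge16
\end{array}
$$
In all cases, $\rho\ge2r+1$ and $\rho\ge w$.

The equations of $Y$ have dependent differentials at $v$ exactly when $Dv=0$ for some nonzero $D\in\cQ$. Such $v$ form a set of codimension at least $\rho-(r-1)\ge r+2$ in $V$. Therefore, $Y$ is a complete intersection which is smooth in codimension one, hence normal. Being a cone, it is connected, and so it is irreducible.

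The same count for $\cW$ shows that the covariant
$$
\phi\colon V\to\cW^*,\qquad v\mapsto\big(D\mapsto\langle Dv,v\rangle\big),
$$
is a submersion outside a set of codimension at least $\rho-(w-1)>0$. Thus $\phi$ is dominant.

The space $\cW^*$ consists of traceless symmetric $3\times3$ matrices in case (A), of pairs of these in case (B), and of all $3\times3$ matrices in case (C). In each case, $Y$ is the preimage of the diagonal matrices. Let $Y^\circ\subset Y$ be the locus where the diagonal entries of each matrix have distinct nonzero squares. A general element of $\cW^*$ can be diagonalized by $\Gamma$, so $\Gamma\cdot\bP(Y^\circ)$ is dense. An element of $\Gamma$ taking one such diagonal element of $\cW^*$ to another lies in $H$. Thus $\bP(Y)$ is a slice with group $H$.
\end{proof}

\section{Odd bidegree}
\label{sect:odd}

In this section, we prove:

\begin{theo}
\label{thm:odd}
Let $a,b\ge3$ be odd. Then $\bP(V_{a,b})/G$ is rational.
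\end{theo}

Let $a$ be odd. The only irreducible representation of $\fQ$ on which $-1$ acts nontrivially is $V_1$. Hence, as an $\fO$-module,
$$
V_a=V_1\otimes M,\qquad M=\Hom_{\fQ}(V_1,V_a),
$$
where $M$ is a representation of $\fS_3$ of dimension $(a+1)/2$. The alternating form on $V_a$ is the product of the alternating form on $V_1$ and a nondegenerate $\fS_3$-invariant symmetric form $\beta$ on $M$.

\begin{prop}
\label{prop:skew}
Let $a\ge3$ be odd.
\begin{enumerate}
\item On $V_1\otimes M$, we have $D_k=J_k\otimes\omega_k$, where $\omega_k$ is a nonzero endomorphism of $M$ satisfying
$$
\beta(\omega_km,m)=0\quad\text{for all }m\in M.
$$
\item If $a\ge5$, there is an orthogonal $\fS_3$-invariant decomposition $M=\bC\epsilon\oplus M^0$, and $\omega_1\epsilon,\omega_2\epsilon,\omega_3\epsilon$ are nonzero vectors in $M^0$.
\end{enumerate}
\end{prop}

\begin{proof}
The group $\fQ$ acts on $D_k$ via $\chi_k$, and the $\chi_k$-component of $\mathrm{End}(V_1)$ is spanned by $J_k$. Thus $D_k=J_k\otimes\omega_k$. Since $D_k$ is self-adjoint and $J_k$ is skew-adjoint, $\omega_k$ is skew-adjoint. The group $\fS_3$ permutes the $\omega_k$ transitively, up to sign, so they are nonzero by Proposition~\ref{prop:kernel}.

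An element of order three in $\fO$ has trace $-1$ on $V_1$, and trace $0$ or $\pm1$ on $V_a$. Its trace on $M$ is therefore at least $-1$. If $\dim(M)\ge3$, it has a nonzero fixed vector in $M$, and so $M$ contains a one-dimensional representation of $\fS_3$. The corresponding isotypic component is nondegenerate for $\beta$. Choose $\epsilon$ in it with $\beta(\epsilon,\epsilon)\ne0$, and put $M^0=\epsilon^\perp$. By (1), $\omega_k\epsilon\in M^0$. If one of these three vectors vanished then all would, contrary to Proposition~\ref{prop:kernel}.
\end{proof}

\begin{prop}
\label{prop:base}
Let $b\ge3$ be odd and $H=\fS_4\times\PGL_2$. Then $\bP(V_{1,b})/H\times\bP^3$ is rational.
\end{prop}

\begin{proof}
The center of $G$ acts trivially on the bundle $\cO(-1)\otimes V_{1,1}$ over $\bP(V_{1,b})$. By Proposition~\ref{prop:free} and the no-name lemma,
$$
\bP(V_{1,b})/H\times\bP^3\sim\big(\bP(V_{1,b})\times\bP(V_{1,1})\big)/H.
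$$
The group $H$ has an open orbit in $\bP(V_{1,1})$, whose stabilizer is the diagonal $\fS_4$. So the right-hand side is birational to $\bP(V_1\otimes V_b)/\fS_4$.

Now $V_1\otimes V_b$ is a linear representation of $\fS_4$ on which $\fK$ acts nontrivially. It thus has an irreducible summand $T$ of dimension three. The action on $\bP(T)$ is faithful, and the unirational surface $\bP(T)/\fS_4$ is rational. We conclude by applying the no-name lemma to the projection onto $\bP(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
We may assume that $a\ge b$. By case (A) of Proposition~\ref{prop:slice}, we have to show that $\bP(Y)/H$ is rational. Put $E=V_{1,b}$, with $J_k$ acting on the first factor. Then $V=E\otimes M$, and the three forms spanning $\cQ$ are
\begin{equation}
\label{eqn:forms}
q_k(x\otimes m,\ y\otimes n)=\langle J_kx,y\rangle\,\beta(\omega_km,n).
\end{equation}
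The span of $J_1x,J_2x,J_3x$ has dimension three if $x\in V_1\otimes V_b$ has rank two, and dimension two if $x$ has rank one.

First, assume that $a\ge5$. We apply Proposition~\ref{prop:project} with
$$
B=E\otimes\epsilon,\qquad V'=E\otimes M^0,\qquad R=M^0,\qquad L_p=E\otimes p.
$$
The action on $\bP(B)=\bP(E)$ is generically free, by Proposition~\ref{prop:free}. The forms \eqref{eqn:forms} vanish on $L_p$, since $\beta(\omega_kp,p)=0$. For general $p$, the three numbers $\beta(\omega_k\epsilon,p)$ are nonzero, so condition (2) holds for $v=x\otimes\epsilon$ with $x$ of rank two. Therefore,
$$
\bP(Y)/H\sim\bP(V_{1,b})/H\times\bA^{(a-1)(b+1)-3},
$$
which is rational by Proposition~\ref{prop:base}.

Now let $a=b=3$. Then $M$ has a basis $m_1,m_2$, and each form $\beta(\omega_k\cdot,\cdot)$ is a nonzero multiple of the determinant. Hence
$$
Y=\{e_1\otimes m_1+e_2\otimes m_2\mid\langle J_ke_1,e_2\rangle=0,\ k=1,2,3\}.
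$$
Sending a general point of $Y$ to the span of $e_1,e_2$, we identify $\bP(Y)$ birationally with $\bP(\cS\otimes M)$, where $\cS$ is the tautological bundle on an irreducible subvariety $Z\subset\Gr(2,E)$ of dimension $9$.

We claim that a general plane in $Z$ is not preserved by any $(g_1,g_2)\in H$ with $g_1$ of order three. Such a plane contains an eigenvector
$$
e=x_1\otimes f_1+x_2\otimes f_2,
$$
where $x_1,x_2$ is an eigenbasis of $g_1$. There are two possibilities:
\begin{itemize}
\item One of $f_1,f_2$ vanishes. Then $[e]$ lies in a finite union of spaces $\bP^3$. Since $e$ has rank one, the planes in $Z$ through $e$ depend on at most four parameters.
\item Both are nonzero. Then they are eigenvectors of $g_2$, and the ratio of the eigenvalues is a primitive cube root of unity. So $g_2$ is semisimple of order greater than two. In suitable coordinates, its eigenspaces in $V_3$ are spanned by monomials, and any two of them have total dimension at most three. Thus $[e]$ depends on at most $2+2$ parameters. Since $e$ has rank two, the planes in $Z$ through $e$ depend on at most three parameters.
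\end{itemize}
In both cases we obtain at most $7$ parameters, which proves the claim.

Rational invariants separate general orbits. By the claim, an element of order three in $\fS_3$ acts nontrivially on $Z/(\fK\times\PGL_2)$, and so $\fS_3$ acts faithfully there. By the no-name lemma, the $H$-bundle $Z\times M$ is trivial. Consequently, $\bP(Y)$ is equivariantly birational to $\bP(\cS\oplus\cS)$, that is, to
$$
\{[e_1:e_2]\in\bP(E\oplus E)\mid\langle J_ke_1,e_2\rangle=0,\ k=1,2,3\}.
$$
The projection to $[e_1]$ makes this birationally an $H$-bundle of rank $5$ over $\bP(E)$. Thus
$$
\bP(Y)/H\sim\bP(V_{1,3})/H\times\bA^5,
$$
and Proposition~\ref{prop:base} applies again.
\end{proof}

\section{Equal degrees}
\label{sect:equal}

When $a=b$, the construction has to be compatible with the swap of the rulings. We treat odd and even $a$ separately.

\begin{prop}
\label{prop:diag-odd}
Let $a\ge5$ be odd. Then $\cM_{a,a}$ is rational.
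\end{prop}

\begin{proof}
We are in case (B). We have $V=V_{1,1}\otimes M\otimes M$, and the six forms spanning $\cQ$ take the following values on the pair $x\otimes m\otimes m'$, $y\otimes n\otimes n'$:
\begin{equation}
\label{eqn:six}
\begin{aligned}
&\langle(J_k\otimes1)x,y\rangle\,\beta(\omega_km,n)\,\beta(m',n'),\\
&\langle(1\otimes J_k)x,y\rangle\,\beta(m,n)\,\beta(\omega_km',n').
\end{aligned}
\end{equation}
Put $B=V_{1,1}\otimes\epsilon\otimes\epsilon$ and $V'=B^\perp$. The finite group $H$ acts faithfully on $\bP(B)=\bP(V_{1,1})$.

Since $\dim(M^0)\ge2$, there are pairs $(p,s)$ of orthogonal nonisotropic vectors in $M^0$. For two such pairs $(p,s)$ and $(p',s')$, put
$$
L=(V_{1,1}\otimes p\otimes p')\oplus(V_{1,1}\otimes s\otimes s')\subset V'.
$$
These subspaces are equivariantly parametrized by the representation $R=(M^0)^{\oplus2}\oplus(M^0)^{\oplus2}$ of $\fS_3^2\rtimes C_2$, via the orthogonalization
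$$
(p,t)\mapsto\big(p,\ \beta(p,p)t-\beta(p,t)p\big)
$$
in each summand. The forms \eqref{eqn:six} vanish on each summand of $L$, since $\omega_k$ is skew-adjoint. They pair the two summands trivially, since $\beta(p,s)=\beta(p',s')=0$.

Let $x\in V_{1,1}$ have rank two, and put
$$
v=x\otimes(\epsilon\otimes p'+s\otimes\epsilon),\qquad
l=y\otimes p\otimes p'+z\otimes s\otimes s'.
$$
The values of the six forms on the pair $v,l$ are
$$
\langle(J_k\otimes1)x,y\rangle\,\beta(\omega_k\epsilon,p)\,\beta(p',p'),\qquad
\langle(1\otimes J_k)x,z\rangle\,\beta(s,s)\,\beta(\omega_k\epsilon,s').
$$
For general pairs, the scalar factors are nonzero by Proposition~\ref{prop:skew}. So these are six independent linear forms in $(y,z)$. By Proposition~\ref{prop:project}, it remains to show that $\bP(V_{1,1})/H$ is rational.

Let $N$ be the image of $\fO^2\rtimes C_2$ in $\GL(V_{1,1})$. The swap acts on $V_1\otimes V_1$ as a reflection. Let $N_0\subset N$ be the normal subgroup generated by its conjugates. In $N/N_0$, the two commuting copies of $\fO$ have the same image, so $N/N_0$ is abelian. By the Chevalley--Shephard--Todd theorem, $\bC[V_{1,1}]^{N_0}$ is a polynomial ring. Its generators can be chosen to be homogeneous eigenvectors of $N/N_0$. Thus $\bP(V_{1,1})/H$ is birational to the quotient of $\bA^4$ by a diagonal group, which is a toric variety.
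\end{proof}

\begin{prop}
\label{prop:diag-even}
Let $a\ge4$ be even. Then $\bP(V_{a,a})/G$ and $\cM_{a,a}$ are rational.
\end{prop}

\begin{proof}
We are in case (C), and treat both choices of $H$ at once. Decompose
$$
V_a=U_0\oplus U_1\oplus U_2\oplus U_3,
$$
where $\fK$ acts trivially on $U_0$ and via $\chi_k$ on $U_k$. An involution has trace $(-1)^{a/2}$ on $V_a$, so
$$
\dim(U_0)=\frac{a+1+3(-1)^{a/2}}{4}\ge1,\qquad \dim(U_k)=\frac{a+1-(-1)^{a/2}}{4}.
$$
We record two facts.
\begin{itemize}
\item The map $J_j\colon U_k\to U_i$ is an isomorphism. Indeed, the kernel of $J_j$ on $V_a$ is fixed by the half-turn about the $j$-th axis, which acts on $U_k$ by $-1$.
\item The map $J_i\colon U_0\to U_i$ is nonzero. Otherwise, by $\fS_4$-symmetry, $U_0$ would be annihilated by $\fsl_2$.
\end{itemize}

The diagonal copy of $\fK$ is normal in $H$. Its space of fixed vectors
$$
L=\bigoplus_{\nu=0}^3U_\nu\otimes U_\nu
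$$
is therefore $H$-invariant. The forms in $\cQ$ vanish on $L$, because the diagonal $\fK$ acts on $J_i\otimes J_j$ via $\chi_k\ne1$.

The form $\langle\,,\rangle$ is nondegenerate on $L$. To verify condition (2) of Proposition~\ref{prop:project} for $v=v_1+v_2+v_3$, it suffices to find $\chi_k$-eigenvectors $v_k$ of the diagonal $\fK$ such that the six vectors
\begin{equation}
\label{eqn:vectors}
(J_i\otimes J_j)v_k\in L
\end{equation}
are linearly independent.
\begin{itemize}
\item If $a\ge6$, take $v_k=x\otimes y_k$ with general $x\in U_0$ and $y_k\in U_k$. Exactly two of the vectors \eqref{eqn:vectors} lie in $U_i\otimes U_i$, namely $J_ix\otimes J_jy_k$ and $J_ix\otimes J_ky_j$. They are independent, by the two facts above and because $\dim(U_i)\ge2$.
\item If $a=4$, identify $V_4$ with the traceless symmetric $3\times3$ matrices. Then $U_k$ is spanned by $x_k=E_{ij}+E_{ji}$, and $e_k=J_kx_k$ is a nonzero multiple of $E_{ii}-E_{jj}$. Take $v_k=x_i\otimes x_j$, with $(i,j,k)$ in cyclic order. The vectors \eqref{eqn:vectors} consist of one nonzero vector in each $U_k\otimes U_k$, together with
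$$
e_1\otimes e_2,\quad e_2\otimes e_3,\quad e_3\otimes e_1\in U_0\otimes U_0.
$$
The last three are independent, since no two of the $e_k$ are proportional.
\end{itemize}

Choose an irreducible three-dimensional $\fS_4$-submodule $T_1\oplus T_2\oplus T_3$ of $V_a$, with $T_k\subset U_k$. Put
$$
B=\bigoplus_{i\neq j}T_i\otimes T_j,
$$
and let $V'\supset L$ be an $H$-invariant complement to $B$. The group $H/\fK^2$ permutes the six summands of $B$ faithfully. The ratios of the characters of $\fK^2$ on these summands generate its character group. So $H$ acts faithfully on $\bP(B)$, and Proposition~\ref{prop:project} gives
$$
\bP(Y)/H\sim\bP(B)/H\times\bA^{(a+1)^2-12}.
$$
It remains to show that $\bP(B)/H\times\bA^6$ is rational.

Let $\fS_4$ act on $\bC^3$ by permutations and even sign changes of the coordinates $z_1,z_2,z_3$. Then $P=\bC^3\oplus\bC^3$ is a faithful representation of $H$. Using the no-name lemma twice, we get
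$$
\bP(B)/H\times\bA^6\sim(\bP(B)\times P)/H\sim P/H\times\bP^5.
$$
The field $\bC(P)^{\fK^2}$ is generated by $u_k=z_iz_j/z_k$ and the analogous functions $u_k'$ on the second summand. These six generators are permuted by $H/\fK^2$, which is $\fS_3$ or $\fS_3\times C_2$. This permutation representation has a faithful two-dimensional summand, spanned by the elements $(u_i-u_j)-(u_i'-u_j')$, whose quotient is a rational surface. By the no-name lemma, $P/H$ is rational.
\end{proof}

For curves of bidegree $(1,b)$, we use a classical construction.

\begin{prop}
\label{prop:pencil}
For $b\ge1$, there are $\SL_2$-equivariant birational maps
$$
\Gr(2,V_b)\dashrightarrow\bP(V_{2b-2}),\qquad V_{1,b}/(\SL_2\times1)\dashrightarrow V_{2b-2}.
$$
\end{prop}

\begin{proof}
The second source is the affine cone over $\Gr(2,V_b)$. For $u=f_1\wedge f_2$ in this cone, the maximal minors of the map
$$
V_{b-2}\oplus V_{b-2}\to V_{2b-2},\qquad (h_1,h_2)\mapsto f_1h_1+f_2h_2,
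$$
define $F(u)\in V_{2b-2}^*\simeq V_{2b-2}$, homogeneous of degree $b-1$ in $u$. (For $b=1$, put $F=1$.) By Sylvester's theorem, a general binary form of degree $2b-2$ is apolar to exactly one pencil of forms of degree $b$, and this pencil has no base points. So $[u]\mapsto[F(u)]$ is birational. The resultant $\mathrm{Res}(f_1,f_2)$ has degree $b$ in $u$. Hence $u\mapsto F(u)/\mathrm{Res}(f_1,f_2)$ is homogeneous of degree $-1$, and is birational as well.
\end{proof}

\begin{theo}
\label{thm:moduli}
The varieties $\bP(V_{a,b})/G$ and $\cM_{a,b}$ are rational for all $a,b\ge1$.
\end{theo}

\begin{proof}
Let $a\le b$. For $a=b\le2$, both are unirational of dimension at most two. For $a=1<b$, use Proposition~\ref{prop:pencil} and Theorem~\ref{thm:known}(1). For $2\le a<b$, use Theorem~\ref{thm:known}(2) if $ab$ is even, and Theorem~\ref{thm:odd} if $ab$ is odd. For even $a=b\ge4$, use Proposition~\ref{prop:diag-even}. For odd $a=b\ge3$, the first variety is covered by Theorem~\ref{thm:odd}, and the second by Theorem~\ref{thm:known}(3) and Proposition~\ref{prop:diag-odd}.
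\end{proof}

\section{Reducible representations}
\label{sect:red}

We first extend Theorem~\ref{thm:known}(1) from representations to certain bundles.

\begin{prop}
\label{prop:bundle}
Let $X=V_{2m}\oplus V_0^{\oplus n}$, with $m,n\ge0$, and let $\cE$ be an $\SL_2$-bundle on $X$.
\begin{enumerate}
\item The quotient $\cE/\SL_2$ is rational.
\item If $m=2$ and $-1\in\SL_2$ acts on $\cE$ by $-1$, then $\cE\simeq X\times V_1^{\oplus c}$ for some $c$.
\end{enumerate}
\end{prop}

\begin{proof}
For $m\ne1$, we show that $\cE\simeq X\times U$ for a representation $U$. Then (1) follows from Theorem~\ref{thm:known}(1).

For $m=0$, apply Proposition~\ref{prop:compare} with $A=\SL_2$.

For $m\ge3$, the group $\PGL_2$ acts generically freely on $X$. Let $\cE_-$ be the $(-1)$-eigenbundle of $-1\in\SL_2$. A line bundle on an open subset of $X$ is trivial, and its $\SL_2$-linearization is unique. So $-1$ acts trivially on $\det(\cE_-)$, and $\cE_-$ has even rank. Proposition~\ref{prop:compare} with $A=\{\pm1\}$ shows that $U$ can be taken to be a sum of copies of $V_0$ and $V_1$.

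For $m=2$, the subspace $X^{\fQ}$ is a slice with group $\fO$, and $\fO/\fQ$ acts faithfully on it. The fibers of $\cE$ over this slice are mutually isomorphic $\fQ$-modules. Since $\fO$ permutes the characters $\chi_k$, they occur with equal multiplicities. The fiber is therefore the restriction to $\fQ$ of a sum of copies of $V_0$, $V_1$ and $V_2$. Proposition~\ref{prop:compare} with $A=\fQ$ gives both (1) and (2).

Finally, let $m=1$, and let $T\subset\SL_2$ be a maximal torus with normalizer $N$. The subspace $X^T$ is a slice with group $N$. Opposite weights of $T$ occur with equal multiplicities in the fibers over it. By Proposition~\ref{prop:compare} with $A=T$, the restriction of $\cE$ to $X^T$ is equivariantly birational to a representation of $N$, with a basis of $T$-eigenvectors permuted by $N$ up to scalars.

The $T$-invariant Laurent monomials generate the field of $T$-invariants. They form an $N/T$-lattice, which is a direct sum of lattices of rank one and copies of the regular lattice. After rescaling, this field thus has algebraically independent generators on which $N/T$ acts by $z\mapsto\pm z$, by $z\mapsto1/z$, or by exchanging two of them. Replacing $z$ by $(z-1)/(z+1)$ in the second case makes the involution linear, so the quotient is rational.
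\end{proof}

\begin{theo}
\label{thm:all}
Let $V$ be a finite-dimensional representation of $G=\SL_2\times\SL_2$. Then $V/G$ is rational.
\end{theo}

\begin{proof}
Call an irreducible summand $V_{a,b}$ {\em mixed} if $ab\ne0$. If there is no mixed summand, then $V/G$ is a product of two linear quotients of $\SL_2$, and Theorem~\ref{thm:known}(1) applies. Otherwise, up to exchanging the factors of $G$, one of the following cases occurs.

\smallskip
(1) {\em $V$ contains $V_{1,b}$ with $b\ge1$.} The first factor of $G$ acts generically freely on $V_{1,b}$. By descent and Proposition~\ref{prop:pencil}, $V/(\SL_2\times1)$ is an $\SL_2$-bundle on $V_{2b-2}$. Apply Proposition~\ref{prop:bundle}.

\smallskip
(2) {\em $V$ contains $V_{1,0}\oplus V_{a,b}$ with $a,b\ge2$.} For $x\in V_{1,0}$, let $\partial_x$ denote contraction with $x$ in the first factor. Given $f\in V_{a,b}$, put
$$
g=\partial_x^{a-1}f\in V_{1,b}.
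$$
The discriminant $h(z)=\mathrm{disc}(\partial_zg)$ is a form of degree $2b-2$ in $z\in V_{1,0}$. Define $y=y(x,g)\in V_{1,0}$ by $\langle y,\cdot\rangle=d_xh$. By Euler's formula, $\langle y,x\rangle=(2b-2)h(x)$, so $x,y$ is a basis for general $(x,g)$. It follows that
$$
(x,f)\mapsto\big(x,\ g,\ (\partial_x^{a-\nu}\partial_y^{\nu}f)_{2\le\nu\le a}\big)
$$
is an equivariant birational map
$$
V_{1,0}\oplus V_{a,b}\dashrightarrow V_{1,0}\oplus V_{1,b}\oplus V_{0,b}^{\oplus(a-1)}.
$$
This reduces us to case (1).

\smallskip
(3) {\em $V=V_{a,b}\oplus V'$ with $a\ge2$ and $b\ge3$.} By Proposition~\ref{prop:free}, $\PGL_2^2$ acts generically freely on $\bP(V_{a,b})$. The quotient of $V_{a,b}$ by the center of $G$ is birationally a line bundle over $\bP(V_{a,b})$. If the center acts trivially on $V'$, the no-name lemma gives
$$
V/G\sim\bP(V_{a,b})/G\times\bA^{1+\dim(V')},
$$
which is rational by Theorem~\ref{thm:moduli}.

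Otherwise, $V'$ has an irreducible summand $U$ with nontrivial central character. It has the same dimension and central character as a sum of copies of one of $V_{1,0}$, $V_{0,1}$, $V_{1,1}$. By Proposition~\ref{prop:compare}, applied on $\bP(V_{a,b})$, we may replace $U$ by this sum. We are then in case (1) or (2).

\smallskip
(4) {\em All mixed summands are isomorphic to $V_{2,2}$.} View $V_{2,2}$ as the space of $3\times3$ matrices, with $\SO_3\times\SO_3$ acting by left and right multiplication. The second factor acts generically freely, and its invariants are generated by $XX^t$ and $\det(X)$. The symmetric matrix $XX^t/\det(X)$ has determinant $1/\det(X)$. It therefore gives an equivariant birational identification
$$
V_{2,2}/(1\times\SL_2)\sim V_4\oplus V_0.
$$
If the center of the second factor of $G$ acts trivially on $V$, then $V/(1\times\SL_2)$ is an $\SL_2$-bundle on $V_4\oplus V_0$, and Proposition~\ref{prop:bundle}(1) applies.

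Otherwise, $V$ has a summand $V_{0,b}$ with $b$ odd. The traceless part of $X^tX$ defines a dominant equivariant map $V_{2,2}\to V_{0,4}$. By Proposition~\ref{prop:bundle}(2), we may replace $V_{0,b}$ by a sum of copies of $V_{0,1}$. This puts us in case (2), with the factors of $G$ exchanged.
\end{proof}

\end{document}
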